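\documentclass[11pt,b5paper,notitlepage]{article}
\usepackage[b5paper, margin={0.5in,0.65in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst,enumitem,palatino}
\usepackage{tikz-cd}
\usepackage[nottoc]{tocbibind}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,linktocpage]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\newtheorem{Mthm}{Main Theorem}

\newcommand{\mc}{\mathcal}
\newcommand{\fk}{\mathfrak}
\newcommand{\wht}{\widehat}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hi}{\mathcal H}
\newcommand{\It}{\widetilde I}
\newcommand{\Jt}{\widetilde J}
\newcommand{\Kt}{\widetilde K}
\newcommand{\Jtd}{\widetilde{\mathcal J}}
\newcommand{\id}{\mathbf 1}
\newcommand{\Hom}{\mathrm{Hom}}
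\newcommand{\HomL}{\mathrm{Hom}^{\mathrm L}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\RepL}{\mathrm{Rep}^{\mathrm L}}
\numberwithin{equation}{section}

\title{Finite Index Extensions of Conformal Nets via a Universal Property of Connes Fusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Let $\A$ be an irreducible local M\"obius covariant net. Gui proved three theorems relating the $C^*$-Frobenius algebras $Q$ in $\Rep(\A)$ to the finite index extensions $\B$ of $\A$. They identify left $Q$-modules with $(\B,\A)$-modules, left isomorphisms of Frobenius algebras with isomorphisms of extensions, and, for an irreducible local M\"obius extension, the braided $C^*$-tensor category of dyslectic $Q$-modules with that of $\B$-modules. We give a short proof of all three in their original generality. It rests on a universal property: every isotonic, $\A$-bilinear assignment of bounded operators to the bounded vectors of a module factors through Connes fusion. This needs no estimate, because the factorizing morphism is a product of two bounded operators.
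\end{abstract}

\tableofcontents

\section{Introduction}

Finite index extensions of a conformal net are governed by algebra objects in its representation category. This principle goes back to Longo and Longo-Rehren \cite{Lon94,LR95}, who worked with endomorphisms. In their language, the modules of the algebra were interpreted in \cite[Lem. 3.1]{EP03} and \cite[Prop. 3.24]{BKLR15}, and the braided representation category of a local extension of a completely rational net was determined in \cite{Mug10} and \cite[Prop. 6.4]{BKL15}.

Gui \cite{Gui21c} developed the theory with Connes fusion, for an arbitrary irreducible M\"obius net $\A$ and for modules that need not be dualizable. Write $\B_Q$ for the (possibly non-local and reducible) extension defined by a $C^*$-Frobenius algebra $Q$. The three main theorems of \cite{Gui21c} are as follows.
\begin{enumerate}
\item The $C^*$-categories $\RepL(Q)$ of left $Q$-modules and $\Rep(\B_Q,\A)$ of $(\B_Q,\A)$-modules are isomorphic.\footnote{Main Thm. 1 of \cite{Gui21c} is worded with ``$C^*$-tensor categories''. No tensor product is defined there on either side, and the abstract, the last paragraph of the introduction, and the proof show that $C^*$-categories are meant.}
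\item $Q\mapsto\B_Q$ is an isomorphism from the category of $C^*$-Frobenius algebras and left isomorphisms to the category of finite index extensions and their isomorphisms.
\item If $\B_Q$ is an irreducible local M\"obius extension, the first isomorphism restricts to an isomorphism of braided $C^*$-tensor categories $\Rep^0(Q)\simeq\Rep(\B_Q)$.
\end{enumerate}

The purpose of this article is to give a simpler proof of these theorems, which appear below as Main Thm. \ref{main1}, \ref{main2} and \ref{main3}. The idea is the following. Connes fusion comes with operators $L(\xi):\Hi_j\to\Hi_i\boxtimes\Hi_j$, indexed by the vectors $\xi\in\Hi_i$ that are bounded over an interval $I$. As $\A(I)$ is of type III, these vectors form a right $\A(I)$-module with a single ``unitary'' generator $u$. So \emph{every} right $\A(I)$-linear family of bounded operators $Y(\xi):\Hi_j\to\Hi_k$ has the form $mL(\xi)$, where
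\begin{align*}
m=Y(u)L(u)^*.
\end{align*}
This gives a universal property of $\boxtimes$ (Thm. \ref{univ}). Applied to the operators of an extension $\B$, it produces the multiplication of $Q$. Applied to a representation of $\B$, it produces a $Q$-module. Applied to the $L$ operators of a local $\B$, it produces a map $\Hi_i\boxtimes\Hi_j\to\Hi_i\boxtimes_\B\Hi_j$ which exhibits fusion over $\B$ as the tensor product over $Q$. In all three cases the required identities come from the same computation (Lem. \ref{square}).

As a result, the following parts of the proof in \cite{Gui21c} are no longer needed.
\begin{itemize}
\item The commutant theorem \cite[Prop. 4.3, 4.5]{Gui21b}, used to show that $\B_Q$ consists of von Neumann algebras, and the maximality argument \cite[Lem. 2.9]{Gui21c}, used to construct normal representations. One formula, \eqref{normal}, replaces both.
\item The matrix estimates used to show that the multiplication and the module actions are bounded.
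\item The spectral argument, based on the finite dimensionality of endomorphism algebras, used to invert a left isomorphism.
\item The construction of a categorical extension over $\Rep^0(Q)$, and the uniqueness theorem for categorical extensions \cite[Thm. 3.10]{Gui21a} from which the third theorem was deduced.
\end{itemize}
Our inputs are standard facts on von Neumann algebras and M\"obius nets, and the axioms satisfied by Connes fusion (Thm. \ref{catext}), which form the setting of the three theorems. No lemma of \cite{Gui21c} is assumed.

Several of the ideas are borrowed. Unitary vectors appear in \cite[Lem. 6.1]{Gui21a} and \cite{Gui21c}. That a finite index extension of a type III factor is singly generated as a module is the basis of the endomorphism approach \cite{Lon94,LR95,EP03,BKLR15}. The relation between finite index and completeness of the associated Hilbert module, of which Thm. \ref{index} is a version, goes back to \cite{BDH88}. For a bimodule treatment of single von Neumann algebras, see \cite{CHPJP22}. Thm. \ref{univ} is modeled on the Huang-Lepowsky definition of tensor products by intertwining operators \cite{HL95}, and our use of it parallels the treatment of vertex algebra extensions in \cite{HKL15,CKM24}. A few short computations are taken from Gui's papers; they are reproduced and credited where they occur. What we add is Thm. \ref{univ} and the derivation of the three theorems from it.

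We do not revisit the covariance results in \cite[Thm. 2.6, 5.7]{Gui21c}, which are not part of the three theorems and are not used here. For applications to vertex operator algebras see \cite{Gui25}, and for discrete extensions of infinite index see \cite{Xu26}.

\section{Backgrounds}\label{back}

Hilbert spaces are separable, and representations of von Neumann algebras are unital and normal. $\Hom$ denotes bounded operators, and a subscript indicates the algebra or net that they intertwine.

\subsection*{Modules and bounded vectors}

Let $\mc J$ be the set of open intervals of $\mathbb S^1$ that are neither empty nor dense, and let $I'$ be the interior of $\mathbb S^1\setminus I$. Throughout, $\A$ is an \textbf{irreducible M\"obius net} on $\Hi_0$ with vacuum vector $\Omega$, cf. \cite[Sec. 1]{GL96}. We use the following properties: $\A$ is additive, $\A(I)'=\A(I')$, the vector $\Omega$ is cyclic and separating for $\A(I)$, and $\A(I)$ is a type III factor. (Thus, as in \cite{Gui21c}, the trivial net $\Hi_0=\mathbb C$ is left out.)

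An \textbf{$\A$-module} is a Hilbert space $\Hi_i$ with representations $\pi_{i,I}$ of the algebras $\A(I)$ that are compatible with inclusions of intervals. We often write $x$ for $\pi_{i,I}(x)$. The actions of $\A(I)$ and $\A(I')$ commute by additivity. The $\A$-modules form a $C^*$-category $\Rep(\A)$.

The space of \textbf{$I$-bounded vectors} of $\Hi_i$ is
\begin{align*}
\Hi_i(I)=\Hom_{\A(I')}(\Hi_0,\Hi_i)\Omega.
\end{align*}
Operators intertwining $\A(I')$ preserve $I$-boundedness. For $\xi\in\Hi_i(I)$, let $\wht\xi$ be the unique element of $\Hom_{\A(I')}(\Hi_0,\Hi_i)$ sending $\Omega$ to $\xi$. Then $\wht\xi^*\wht\eta\in\A(I')'=\A(I)$ for $\xi,\eta\in\Hi_i(I)$. Besides its left action, $\A(I)$ has a right action on $\Hi_i(I)$, namely
\begin{align*}
\xi x:=\wht\xi x\Omega.
\end{align*}

Any two non-zero separable representations of the type III factor $\A(I')$ are unitarily equivalent. So if $\Hi_i\neq0$, there is $u\in\Hi_i(I)$ with $\wht u$ unitary. We call $u$ a \textbf{unitary vector}; if $\Hi_i=0$, we give this name to $u=0$. In both cases $\wht u\wht u^*=\id$, so every $\xi\in\Hi_i(I)$ satisfies
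\begin{align}\label{gen}
\xi=uy,\qquad\text{where }y=\wht u^*\wht\xi\in\A(I).
\end{align}
In particular, $\Hi_i(I)=\wht u\A(I)\Omega$ is dense in $\Hi_i$.

\subsection*{Connes fusion}

An \textbf{arg-valued interval} is a lift $\It=(s,t)\subset\mathbb R$ of some $I\in\mc J$ to the universal cover of $\mathbb S^1$. These lifts form a set $\Jtd$. The \textbf{clockwise complement} of $\It$ is the lift $\It'=(t-2\pi,s)$ of $I'$. Thus $\It''=\It-2\pi$.

The following theorem lists the axioms of a \textbf{categorical extension}. It is proved in \cite[Sec. 3.2, 3.3]{Gui21a}; see \cite[Sec. 2]{Gui21b} for this formulation and for M\"obius nets. We use nothing else about Connes fusion. Associators and unitors are suppressed.

\begin{thm}\label{catext}
Connes fusion makes $\Rep(\A)$ a $C^*$-tensor category with product $\boxtimes$, unit $\Hi_0$, and unitary braiding $\beta$. For all modules $\Hi_i,\Hi_k$, all $\It\in\Jtd$ and all $\xi\in\Hi_i(I)$, there are operators
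\begin{align*}
L(\xi,\It)\in\Hom_{\A(I')}(\Hi_k,\Hi_i\boxtimes\Hi_k),\qquad R(\xi,\It)\in\Hom_{\A(I')}(\Hi_k,\Hi_k\boxtimes\Hi_i)
\end{align*}
with the following properties.
\begin{enumerate}[label=(\alph*)]
\item (Isotony) They do not change when $\It$ is enlarged.
\item (Functoriality) $(\id\boxtimes G)L(\xi,\It)=L(\xi,\It)G$ and $(G\boxtimes\id)R(\xi,\It)=R(\xi,\It)G$ for every morphism $G$.
\item (State-field correspondence) $L(\xi,\It)\Omega=R(\xi,\It)\Omega=\xi$.
\item (Density) For each $\It$, the ranges of the operators $L(\xi,\It)$ span a dense subspace of $\Hi_i\boxtimes\Hi_k$.
\item (Locality) If $\chi$ is an $I'$-bounded vector of any module, then $R(\chi,\It')$ commutes with $L(\xi,\It)$ and with $L(\xi,\It)^*$.
\item (Braiding) $R(\xi,\It)=\beta_{i,k}L(\xi,\It)$ on $\Hi_k$.
\end{enumerate}
\end{thm}

Applying (e) to $\Omega$ gives
\begin{align}\label{swap}
L(\xi,\It)\chi=R(\chi,\It')\xi\qquad\big(\xi\in\Hi_i(I),\ \chi\in\Hi_k(I')\big).
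\end{align}
Hence $L(\xi,\It)$ is linear in $\xi$, and $L(\Omega,\It)=\id$. When $\It$ is fixed, we drop it from the notation. The next lemma and its proof follow \cite[Sec. 2]{Gui21b}.

\begin{lm}\label{fusion}
Fix $\It$. Let $x\in\A(I)$, let $F$ be a morphism with source $\Hi_j$, and let $\xi\in\Hi_i(I)$, $\eta\in\Hi_j(I)$, $\psi\in(\Hi_i\boxtimes\Hi_j)(I)$. On every module $\Hi_k$ we have
\begin{align*}
xL(\eta)&=L(x\eta),&(F\boxtimes\id)L(\eta)&=L(F\eta),\\
L(\xi)L(\eta)&=L(L(\xi)\eta),&L(\xi)^*L(\psi)&=L(L(\xi)^*\psi).
\end{align*}
\end{lm}

\begin{proof}
Let $T$ be one of $x,F,L(\xi),L(\xi)^*$, and let $\zeta$ be an $I$-bounded vector in its source. Then $T\zeta$ is $I$-bounded. For $\chi\in\Hi_k(I')$, Thm. \ref{catext} shows that $T$ commutes with $R(\chi,\It')$, where $F$ is read as $F\boxtimes\id$ when it stands on the left. By \eqref{swap},
\begin{equation*}
TL(\zeta)\chi=TR(\chi,\It')\zeta=R(\chi,\It')T\zeta=L(T\zeta)\chi.\qedhere
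\end{equation*}
\end{proof}

Since $L(\Omega)=\id$ and $L(\xi)|_{\Hi_0}=\wht\xi$, the lemma includes the following identities on $\Hi_k$, for $x\in\A(I)$ and $\xi,\eta\in\Hi_i(I)$:
\begin{align}\label{special}
L(x\Omega)=x,\qquad L(\xi x)=L(\xi)x,\qquad L(\xi)^*L(\eta)=\pi_{k,I}(\wht\xi^*\wht\eta).
\end{align}

\section{Fields and the universal property of Connes fusion}

\begin{df}
Let $\Hi_i,\Hi_j,\Hi_k$ be $\A$-modules. A \textbf{field} of type $\binom{k}{i~j}$ assigns an operator $Y(\xi,\It)\in\Hom(\Hi_j,\Hi_k)$ to each $\It\in\Jtd$ and $\xi\in\Hi_i(I)$, subject to two conditions.
\begin{itemize}
\item (Isotony) $Y(\xi,\It)=Y(\xi,\Jt)$ if $\It\subset\Jt$.
\item (Bilinearity) $Y(x\xi,\It)=xY(\xi,\It)$ and $Y(\xi x,\It)=Y(\xi,\It)x$ for $x\in\A(I)$.
\end{itemize}
No continuity in $\xi$ is required.
\end{df}

By Lem. \ref{fusion} and \eqref{special}, each $m\in\Hom_\A(\Hi_i\boxtimes\Hi_j,\Hi_k)$ defines a field
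\begin{align*}
Y_m(\xi,\It)=mL(\xi,\It)|_{\Hi_j}.
\end{align*}

\begin{thm}\label{univ}
The map $m\mapsto Y_m$ is a bijection from $\Hom_\A(\Hi_i\boxtimes\Hi_j,\Hi_k)$ onto the set of fields of type $\binom{k}{i~j}$.
\end{thm}

\begin{proof}
It is injective by density. Let $Y$ be a field. For each $\It$, choose a unitary vector $u\in\Hi_i(I)$ and consider the bounded operator
\begin{align*}
m_{\It}=Y(u,\It)L(u,\It)^*:\Hi_i\boxtimes\Hi_j\to\Hi_k.
\end{align*}
Write $\xi\in\Hi_i(I)$ as $uy$, as in \eqref{gen}. By \eqref{special},
\begin{align*}
m_{\It}L(\xi,\It)=Y(u,\It)y=Y(\xi,\It).
\end{align*}
Isotony and density now give $m_{\It}=m_{\Jt}$ whenever $\It\subset\Jt$. Any two arg-valued intervals are joined by a finite zigzag of inclusions, so $m=m_{\It}$ is independent of $\It$. For $x\in\A(I)$ we have $mxL(\xi)=Y(x\xi)=xmL(\xi)$. By density, $m$ is a morphism.
\end{proof}

Taking $Y=L$ in this proof, we find that on every module
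\begin{align}\label{onto}
L(u)L(u)^*=\id\qquad\text{if $u$ is a unitary vector}.
\end{align}

All the associativity and Frobenius relations below concern squares of morphisms of the shape
\begin{equation}\label{sq}
\begin{tikzcd}[column sep=large]
\Hi_i\boxtimes\Hi_j\boxtimes\Hi_k\arrow[r,"\id\boxtimes h"]\arrow[d,"f\boxtimes\id"']&\Hi_i\boxtimes\Hi_q\arrow[d,"m"]\\
\Hi_p\boxtimes\Hi_k\arrow[r,"g"]&\Hi_r
\end{tikzcd}
\end{equation}
Such a square \textbf{commutes adjointly} if
\begin{align}\label{adj}
m(\id\boxtimes h)=g(f\boxtimes\id),\qquad m^*g=(\id\boxtimes h)(f^*\boxtimes\id).
\end{align}

\begin{lm}\label{square}
Fix $\It$. The square \eqref{sq} commutes adjointly if and only if
\begin{align*}
Y_m(\xi)Y_h(\eta)=Y_g(Y_f(\xi)\eta),\qquad Y_m(\xi)^*Y_g(\psi)=Y_h(Y_f(\xi)^*\psi)
\end{align*}
for all $\xi\in\Hi_i(I)$, $\eta\in\Hi_j(I)$, $\psi\in\Hi_p(I)$.
\end{lm}

\begin{proof}
By functoriality (and its adjoint) and Lem. \ref{fusion},
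\begin{align*}
m(\id\boxtimes h)\,L(\xi)L(\eta)&=Y_m(\xi)Y_h(\eta),\\
g(f\boxtimes\id)\,L(\xi)L(\eta)&=gL(fL(\xi)\eta)=Y_g(Y_f(\xi)\eta),\\
L(\xi)^*\,m^*g\,L(\psi)&=Y_m(\xi)^*Y_g(\psi),\\
L(\xi)^*\,(\id\boxtimes h)(f^*\boxtimes\id)\,L(\psi)&=hL(L(\xi)^*f^*\psi)=Y_h(Y_f(\xi)^*\psi).
\end{align*}
The claim follows by density.
\end{proof}

\section{$C^*$-Frobenius algebras, extensions, and their modules}

Fix an $\A$-module $\Hi_a$ and $\iota\in\Hom_\A(\Hi_0,\Hi_a)$. We assume $\Hi_a\neq0$, the other case being trivial.

\begin{df}
Let $\mu\in\Hom_\A(\Hi_a\boxtimes\Hi_a,\Hi_a)$ and $Q=(\Hi_a,\mu,\iota)$. A \textbf{left $Q$-module} is an $\A$-module $\Hi_i$ with a morphism $\mu_i:\Hi_a\boxtimes\Hi_i\to\Hi_i$ such that $\mu_i(\iota\boxtimes\id)=\id$ and the square \eqref{sq} with $f=\mu$ and $g=h=m=\mu_i$ commutes adjointly. $Q$ is a \textbf{$C^*$-Frobenius algebra} if $(\Hi_a,\mu)$ is a left $Q$-module and $\mu(\id\boxtimes\iota)=\id$. In that case $\RepL(Q)$ denotes the category of left $Q$-modules, with morphism spaces
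\begin{align*}
\HomL_Q(\Hi_i,\Hi_j)=\{T\in\Hom_\A(\Hi_i,\Hi_j):T\mu_i=\mu_j(\id\boxtimes T)\}.
\end{align*}
\end{df}

Write $Y_a$ and $Y_i$ for the fields of $\mu$ and $\mu_i$. We have $Y_i(\iota\Omega)=\mu_i(\iota\boxtimes\id)$ by Lem. \ref{fusion}. So, by Lem. \ref{square}, $(\Hi_i,\mu_i)$ is a left $Q$-module exactly when
\begin{align}\label{mod}
Y_i(\iota\Omega)=\id,\quad Y_i(\xi)Y_i(\eta)=Y_i(Y_a(\xi)\eta),\quad Y_i(\xi)^*Y_i(\eta)=Y_i(Y_a(\xi)^*\eta)
\end{align}
for all $\It$ and all $\xi,\eta\in\Hi_a(I)$. By functoriality $Y_a(\xi)\iota\Omega=\mu(\id\boxtimes\iota)\xi$, so the remaining unit axiom reads
\begin{align}\label{create}
Y_a(\xi)\iota\Omega=\xi.
\end{align}

\begin{df}
An \textbf{extension} $(\Hi_a,\B,\iota)$ of $\A$ is an inclusion-preserving family of von Neumann algebras $\B(\It)$ on $\Hi_a$, indexed by $\It\in\Jtd$, such that
\begin{align*}
\pi_{a,I}(\A(I))\subset\B(\It)\subset\pi_{a,I'}(\A(I'))'
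\end{align*}
and $\iota\Omega$ is cyclic and separating for each $\B(\It)$. The second inclusion gives $\B(\It)\iota\Omega\subset\Hi_a(I)$. We call $\B$ \textbf{saturated} if $\B(\It)\iota\Omega=\Hi_a(I)$ for every $\It$.

A \textbf{$(\B,\A)$-module} is an $\A$-module $\Hi_i$ with representations $\pi_{i,\It}$ of the algebras $\B(\It)$ that are compatible with inclusions in $\Jtd$ and satisfy $\pi_{i,\It}\circ\pi_{a,I}=\pi_{i,I}$. These modules form a $C^*$-category $\Rep(\B,\A)$, in which $\Hom_\B(\Hi_i,\Hi_j)$ consists of the operators intertwining every $\B(\It)$.
\end{df}

We shall see in Thm. \ref{index} that saturated extensions are the same as finite index extensions.

\begin{thm}\label{corr}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item A $C^*$-Frobenius algebra $Q=(\Hi_a,\mu,\iota)$ defines a saturated extension
\begin{align*}
\B_Q(\It)=\{Y_a(\xi,\It):\xi\in\Hi_a(I)\},
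\end{align*}
and a left $Q$-module $(\Hi_i,\mu_i)$ defines a $(\B_Q,\A)$-module $(\Hi_i,\pi_i)$ by
\begin{align}\label{rep}
\pi_{i,\It}\big(Y_a(\xi,\It)\big)=Y_i(\xi,\It).
\end{align}
\item Every saturated extension $(\Hi_a,\B,\iota)$ equals $\B_Q$ for a unique $C^*$-Frobenius algebra $Q=(\Hi_a,\mu,\iota)$, and every $(\B,\A)$-module arises by \eqref{rep} from a unique left $Q$-module.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Fix $\It$. By \eqref{mod} with $i=a$, the space $\B_Q(\It)$ is a unital $*$-algebra; for adjoints, take $\eta=\iota\Omega$ in the last identity. It lies in $\mc M:=\pi_{a,I'}(\A(I'))'$. By \eqref{create}, the map $X\mapsto X\iota\Omega$ is a bijection $\B_Q(\It)\to\Hi_a(I)$ with inverse $Y_a$. So $\iota\Omega$ is cyclic and separating, and \eqref{rep} is the well defined linear map $\pi_{i,\It}(X)=Y_i(X\iota\Omega)$. With $\xi=X\iota\Omega$ and $\eta=Z\iota\Omega$, the identities \eqref{mod} become
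\begin{align}\label{hom}
\pi_{i,\It}(\id)=\id,\quad\pi_{i,\It}(X)\pi_{i,\It}(Z)=\pi_{i,\It}(XZ),\quad\pi_{i,\It}(X)^*\pi_{i,\It}(Z)=\pi_{i,\It}(X^*Z).
\end{align}
Thus $\pi_{i,\It}$ is a unital $*$-homomorphism. For $x\in\A(I)$, bilinearity gives $Y_i(x\iota\Omega)=\pi_{i,I}(x)$, and likewise for $Y_a$. Hence $\pi_{a,I}(x)\in\B_Q(\It)$ and $\pi_{i,\It}\circ\pi_{a,I}=\pi_{i,I}$. The algebras and their representations respect inclusions because the fields are isotonic.

It remains to prove weak closedness and normality. Let $u\in\Hi_a(I)$ be a unitary vector. For any $T\in\mc M$, the vector $\xi=T\iota\Omega$ is $I$-bounded with $\wht\xi=T\iota$. So \eqref{gen} gives
\begin{align}\label{normal}
Y_i(T\iota\Omega)=Y_i(u)\,\pi_{i,I}(\wht u^*T\iota).
\end{align}
The right side is $\sigma$-weakly continuous in $T\in\mc M$. Therefore $\B_Q(\It)=\{T\in\mc M:T=Y_a(T\iota\Omega)\}$ is $\sigma$-weakly closed, and $\pi_{i,\It}$ is normal.

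(b) Let $(\Hi_i,\pi_i)$ be a $(\B,\A)$-module. As $\B$ is saturated and $\iota\Omega$ is separating, we may define $Y_i$ on all of $\Hi_a(I)$ by
\begin{align}\label{deffield}
Y_i(X\iota\Omega,\It)=\pi_{i,\It}(X)\qquad(X\in\B(\It)).
\end{align}
This assignment is isotonic. It is bilinear because, for $\xi=X\iota\Omega$, we have $x\xi=\pi_{a,I}(x)X\iota\Omega$ and $\xi x=X\iota x\Omega=X\pi_{a,I}(x)\iota\Omega$. By Thm. \ref{univ}, it is the field of a morphism $\mu_i$. For the module $\Hi_a$ itself we obtain a morphism $\mu$ with $Y_a(X\iota\Omega)=X$, so \eqref{create} holds. The identities \eqref{mod} hold because they are again \eqref{hom}. Thus $Q=(\Hi_a,\mu,\iota)$ is a $C^*$-Frobenius algebra with $\B_Q=\B$, and $(\Hi_i,\mu_i)$ is a left $Q$-module satisfying \eqref{rep}. Both are unique, since by (a) their fields must be given by \eqref{deffield}.
\end{proof}

\begin{Mthm}\label{main1}
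For every $C^*$-Frobenius algebra $Q$ in $\Rep(\A)$, the functor
\begin{align*}
\fk F:\RepL(Q)\to\Rep(\B_Q,\A),
\end{align*}
given by \eqref{rep} on objects and by $T\mapsto T$ on morphisms, is an isomorphism of $C^*$-categories. In particular, $\HomL_Q(\Hi_i,\Hi_j)=\Hom_{\B_Q}(\Hi_i,\Hi_j)$.
\end{Mthm}

\begin{proof}
$\fk F$ is bijective on objects by Thm. \ref{corr}. Both morphism spaces lie in $\Hom_\A(\Hi_i,\Hi_j)$. For $T$ in the latter space, the fields of $T\mu_i$ and $\mu_j(\id\boxtimes T)$ are $TY_i(\xi,\It)$ and $Y_j(\xi,\It)T$. By \eqref{rep}, they agree if and only if $T$ intertwines every $\B_Q(\It)$.
\end{proof}

We turn to the index. If $\B$ is an extension and $X\in\B(\It)$, then $\iota^*X\iota$ commutes with $\A(I')$ and so lies in $\A(I)$. Since $\iota^*\iota$ is a scalar and $\iota\Omega$ is separating,
\begin{align*}
\mc E_{\It}(X)=\|\iota\Omega\|^{-2}\,\pi_{a,I}(\iota^*X\iota)
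\end{align*}
is a faithful normal conditional expectation onto $\pi_{a,I}(\A(I))$. The extension has \textbf{finite index} if for each $\It$ there is $\lambda>0$ such that the Pimsner-Popa inequality
\begin{align}\label{PP}
[X_k^*X_l]_{k,l}\leq\lambda\,[\mc E_{\It}(X_k^*X_l)]_{k,l}
\end{align}
holds for all $n$ and all $X_1,\dots,X_n\in\B(\It)$.\footnote{If one faithful normal conditional expectation of a von Neumann algebra onto a type III subfactor has finite index, then all of them do; see \cite[Prop. 5.4]{Lon89} and the discussion following it. So the choice of $\mc E_{\It}$ is immaterial, and our definition is condition (3) of \cite[Thm. 2.12]{Gui21c}. This fact serves only to match the terminology.}

\begin{thm}\label{index}
An extension has finite index if and only if it is saturated. Hence $Q\mapsto\B_Q$ is a bijection from the $C^*$-Frobenius algebras in $\Rep(\A)$ onto the finite index extensions of $\A$.
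\end{thm}

\begin{proof}
Let $\B$ have finite index. Fix $\It$ and a unitary vector $u\in\Hi_a(I)$, and consider the $\sigma$-weakly continuous map
\begin{align*}
\Theta:\B(\It)\to\A(I),\qquad\Theta(X)=\wht u^*X\iota.
\end{align*}
Its range is a right ideal, since $\Theta(X)x=\Theta(X\pi_{a,I}(x))$. The case $n=1$ of \eqref{PP} gives $\|X\|\leq C\|\Theta(X)\|$ for some constant $C$. So the unit ball of the range is the intersection of the unit ball of $\A(I)$ with the image of the closed ball of radius $C$, and is therefore $\sigma$-weakly compact. By the Krein-\v Smulian theorem the range is $\sigma$-weakly closed. Hence it equals $e\A(I)$ for a projection $e$ \cite[Prop. II.3.12]{Tak02}. Now $e\Hi_0$ contains the dense subspace $\wht u^*\B(\It)\iota\Omega$, so $e=\id$. Thus $\B(\It)\iota\Omega=\wht u\A(I)\Omega=\Hi_a(I)$.

Conversely, a saturated extension is some $\B_Q$ by Thm. \ref{corr}. For $X_k=\mu L(\xi_k)$ we have $\wht\xi_k=X_k\iota$, so \eqref{special} gives
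\begin{equation*}
[X_k^*X_l]_{k,l}\leq\|\mu\|^2[L(\xi_k)^*L(\xi_l)]_{k,l}=\|\mu\|^2\|\iota\Omega\|^2[\mc E_{\It}(X_k^*X_l)]_{k,l}.\qedhere
\end{equation*}
\end{proof}

\section{Left isomorphisms and isomorphisms of extensions}

Let $Q^a=(\Hi_a,\mu^a,\iota^a)$ and $Q^b=(\Hi_b,\mu^b,\iota^b)$ be $C^*$-Frobenius algebras. Denote their fields by $Y^a,Y^b$ and their extensions by $\B^a,\B^b$. The following notions are from \cite[Sec. 3]{Gui21c}; the first originates in \cite[Def. 2.4]{NY18}.

\begin{df}
A \textbf{left isomorphism} $Q^a\to Q^b$ is an invertible $V\in\Hom_\A(\Hi_a,\Hi_b)$ with
\begin{align}\label{left}
V\iota^a=\iota^b,\qquad V\mu^a=\mu^b(V\boxtimes V),\qquad V^*\mu^b(V\boxtimes\id)=\mu^a(\id\boxtimes V^*).
\end{align}
An \textbf{isomorphism} $\varphi:\B^a\to\B^b$ is a family of $*$-isomorphisms $\varphi_{\It}:\B^a(\It)\to\B^b(\It)$ that are compatible with inclusions and satisfy $\varphi_{\It}\circ\pi_{a,I}=\pi_{b,I}$.
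\end{df}

\begin{lm}\label{Ad}
Let $V\in\Hom_\A(\Hi_a,\Hi_b)$ be invertible with $V\iota^a=\iota^b$. Then $V$ is a left isomorphism if and only if $\varphi^V_{\It}(X)=VXV^{-1}$ defines an isomorphism $\varphi^V:\B^a\to\B^b$.
\end{lm}

\begin{proof}
In terms of fields, the last two equations of \eqref{left} say $VY^a(\xi)=Y^b(V\xi)V$ and $V^*Y^b(V\xi)=Y^a(\xi)V^*$. Equivalently,
\begin{align}\label{conj}
VY^a(\xi)V^{-1}=Y^b(V\xi),\qquad VY^a(\xi)^*V^{-1}=Y^b(V\xi)^*.
\end{align}
Since $V\Hi_a(I)=\Hi_b(I)$, these equations make $\varphi^V_{\It}$ a $*$-isomorphism onto $\B^b(\It)$. It is compatible with inclusions, and it sends $\pi_{a,I}(x)$ to $\pi_{b,I}(x)$ because $V$ is a morphism. Conversely, let $\varphi^V$ be an isomorphism. Then $VY^a(\xi)V^{-1}$ is an element of $\B^b(\It)$ sending $\iota^b\Omega$ to $V\xi$, so it equals $Y^b(V\xi)$. The second equation of \eqref{conj} follows because $\varphi^V$ preserves adjoints.
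\end{proof}

Let $\mathrm{Frob}^{\mathrm L}(\A)$ be the category of $C^*$-Frobenius algebras and left isomorphisms, and $\mathrm{Ext}^{\mathrm d}(\A)$ that of finite index extensions and their isomorphisms.

\begin{Mthm}\label{main2}
The assignments $Q\mapsto\B_Q$ and $V\mapsto\varphi^V$ define an isomorphism of categories $\fk G:\mathrm{Frob}^{\mathrm L}(\A)\to\mathrm{Ext}^{\mathrm d}(\A)$.
\end{Mthm}

\begin{proof}
$\fk G$ is a functor by Lem. \ref{Ad}, and it is bijective on objects by Thm. \ref{index}. Let $\varphi:\B^a\to\B^b$ be an isomorphism. A left isomorphism $V$ with $\varphi^V=\varphi$ must satisfy
\begin{align}\label{V}
VX\iota^a\Omega=\varphi_{\It}(X)\iota^b\Omega\qquad(\It\in\Jtd,\ X\in\B^a(\It)),
\end{align}
so there is at most one.

For existence, regard $(\Hi_b,\varphi)$ as a $(\B^a,\A)$-module. Thm. \ref{corr} gives a morphism $m$ with $mL(X\iota^a\Omega,\It)|_{\Hi_b}=\varphi_{\It}(X)$. As in \cite[Thm. 3.7]{Gui21c}, put $V=m(\id\boxtimes\iota^b)$. By functoriality, this morphism satisfies \eqref{V}. The same construction for $\varphi^{-1}$ yields a morphism which, by \eqref{V}, is inverse to $V$. Taking $X\in\pi_{a,I}(\A(I))$ in \eqref{V} gives $V\iota^a=\iota^b$. Replacing $X$ by $XZ$ gives $VX=\varphi_{\It}(X)V$ on the dense set of vectors $Z\iota^a\Omega$. So $\varphi=\varphi^V$, and $V$ is a left isomorphism by Lem. \ref{Ad}.
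\end{proof}

\section{Local extensions and dyslectic modules}

In this section $Q=(\Hi_a,\mu,\iota)$ is a $C^*$-Frobenius algebra for which $\B=\B_Q$ is an \textbf{irreducible local M\"obius extension}. This means that $\B(I):=\B(\It)$ depends only on $I$, and that $\B$ is an irreducible M\"obius net with vacuum vector $\iota\Omega$ whose M\"obius representation extends that of $\A$. A module of the net $\B$ is the same thing as a $(\B,\A)$-module in which $\pi_{i,\It}$ depends only on $I$.

A left $Q$-module is \textbf{dyslectic} if $\mu_i\beta_{i,a}\beta_{a,i}=\mu_i$. The dyslectic modules form a full subcategory $\Rep^0(Q)$ of $\RepL(Q)$. The next two lemmas follow \cite[Sec. 5]{Gui21c}.

\begin{lm}\label{dys}
$Q$ is commutative, i.e., $\mu\beta_{a,a}=\mu$. Moreover, $\fk F$ restricts to an isomorphism of $C^*$-categories $\Rep^0(Q)\to\Rep(\B)$.
\end{lm}

\begin{proof}
By \eqref{swap} and the braiding axiom, for $\xi\in\Hi_a(I)$ and $\eta\in\Hi_i(I')$ we have
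\begin{align*}
L(\xi,\It)\eta=\beta_{i,a}L(\eta,\It')\xi=\beta_{i,a}\beta_{a,i}L(\xi,\It'')\eta.
\end{align*}
Take $i=a$, $\xi=X\iota\Omega$ and $\eta=Z\iota\Omega$, with $X\in\B(I)$ and $Z\in\B(I')$. The first equality gives $\mu\beta_{a,a}L(\eta,\It')\xi=XZ\iota\Omega=ZX\iota\Omega=\mu L(\eta,\It')\xi$. So $Q$ is commutative by density.

For any left $Q$-module $\Hi_i$ and $\xi=X\iota\Omega$, we also obtain
\begin{align*}
\pi_{i,\It}(X)=\mu_i\beta_{i,a}\beta_{a,i}L(\xi,\It''),\qquad\pi_{i,\It''}(X)=\mu_iL(\xi,\It'').
\end{align*}
By density, $\Hi_i$ is dyslectic if and only if $\pi_{i,\It}=\pi_{i,\It-2\pi}$ for all $\It$.
\end{proof}

From now on we identify the $C^*$-categories $\Rep^0(Q)$ and $\Rep(\B)$. Sec. \ref{back} and \eqref{onto} apply to the net $\B$. We write $\Hi_i^\B(I)$, $\boxtimes_\B$, $\beta^\B$, $L^\B$, $R^\B$ for the resulting objects.

\begin{lm}\label{same}
For every $\B$-module $\Hi_i$ we have $\Hi_i^\B(I)=\Hi_i(I)$, and the right action of $\B(I)$ on this space extends that of $\A(I)$.
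\end{lm}

\begin{proof}
Let $\xi=T\iota\Omega$ with $T\in\Hom_{\B(I')}(\Hi_a,\Hi_i)$. Then $\xi\in\Hi_i(I)$ and $\wht\xi=T\iota$. The two right actions agree because $T\pi_{a,I}(x)\iota\Omega=\wht\xi x\Omega$.

Conversely, let $\xi\in\Hi_i(I)$. Write $\It=\Kt'$ and put $T=\mu_iR(\xi,\It)|_{\Hi_a}$. For $X\in\B(K)=\B(I')$, \eqref{swap} gives $TX\iota\Omega=\mu_iL(X\iota\Omega,\Kt)\xi=\pi_{i,\Kt}(X)\xi$. So $T$ intertwines $\B(I')$ and sends $\iota\Omega$ to $\xi$.
\end{proof}

Let $\Hi_i,\Hi_j$ be $\B$-modules. The operators $L^\B$ form a field for $\B$, and hence, by Lem. \ref{same}, a field for $\A$. Thm. \ref{univ} therefore gives a unique morphism of $\A$-modules
\begin{align}\label{nu}
\nu_{i,j}:\Hi_i\boxtimes\Hi_j\to\Hi_i\boxtimes_\B\Hi_j,\qquad\nu_{i,j}L(\xi,\It)=L^\B(\xi,\It).
\end{align}

\begin{pp}\label{nuprop}
The morphisms $\nu_{i,j}$ are surjective and have the following properties.
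\begin{enumerate}[label=(\alph*)]
\item $\nu_{i',j'}(F\boxtimes G)=(F\boxtimes_\B G)\nu_{i,j}$ for morphisms $F:\Hi_i\to\Hi_{i'}$ and $G:\Hi_j\to\Hi_{j'}$ of $\B$-modules.
\item $\nu_{j,i}R(\xi,\It)=R^\B(\xi,\It)$ for $\xi\in\Hi_i(I)$, and $\nu_{j,i}\beta_{i,j}=\beta^\B_{i,j}\nu_{i,j}$.
\item $\nu_{a,i}=\mu_i$ and $\nu_{i,a}=\mu_i\beta_{i,a}$.
\item The following square commutes adjointly.
\begin{equation}\label{nusq}
\begin{tikzcd}[column sep=huge]
\Hi_i\boxtimes\Hi_j\boxtimes\Hi_k\arrow[r,"{\id\boxtimes\nu_{j,k}}"]\arrow[d,"{\nu_{i,j}\boxtimes\id}"']&\Hi_i\boxtimes(\Hi_j\boxtimes_\B\Hi_k)\arrow[d,"{\nu_{i,j\boxtimes_\B k}}"]\\
(\Hi_i\boxtimes_\B\Hi_j)\boxtimes\Hi_k\arrow[r,"{\nu_{i\boxtimes_\B j,k}}"]&\Hi_i\boxtimes_\B\Hi_j\boxtimes_\B\Hi_k
\end{tikzcd}
\end{equation}
\end{enumerate}
\end{pp}

\begin{proof}
If $u\in\Hi_i^\B(I)$ is a unitary vector for $\B$, then $\nu_{i,j}L(u)=L^\B(u)$ is surjective by \eqref{onto}. So $\nu_{i,j}$ is surjective.

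(a) By functoriality and Lem. \ref{fusion}, both sides have the field $L^\B(F\xi,\It)G$.

(b) Write $\It=\Kt'$ and let $\eta\in\Hi_j(K)$. Using \eqref{swap} for $\A$ and for $\B$, we get
\begin{align*}
\nu_{j,i}R(\xi,\It)\eta=\nu_{j,i}L(\eta,\Kt)\xi=L^\B(\eta,\Kt)\xi=R^\B(\xi,\It)\eta.
\end{align*}
Hence $\nu_{j,i}\beta_{i,j}$ and $\beta^\B_{i,j}\nu_{i,j}$ both have the field $R^\B$.

(c) By \eqref{special} for $\B$, we have $L^\B(X\iota\Omega,\It)=\pi_{i,\It}(X)$, which is the field of $\mu_i$. So $\nu_{a,i}=\mu_i$. The state-field and braiding axioms for $\B$ give $\beta^\B_{i,a}=\id$. So $\nu_{i,a}=\mu_i\beta_{i,a}$ by (b).

(d) All four morphisms $\nu$ have the field $L^\B$. The two identities required by Lem. \ref{square} are therefore the last two identities of Lem. \ref{fusion} for $\B$.
\end{proof}

We now recall the braided tensor structure of $\Rep^0(Q)$, in the conventions of \cite[Sec. 5]{Gui21c}. A \textbf{tensor product over $Q$} of dyslectic modules $\Hi_i,\Hi_j$ is a dyslectic module $\Hi_i\boxtimes_Q\Hi_j$ with a surjective morphism of left $Q$-modules
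\begin{align*}
\mu_{i,j}:(\Hi_i\boxtimes\Hi_j,\ \mu_i\boxtimes\id)\to\Hi_i\boxtimes_Q\Hi_j
\end{align*}
such that
\begin{align}\label{tensorQ}
\mu_{i,j}(\id\boxtimes\mu_j)=\mu_{i,j}(\mu_i\beta_{i,a}\boxtimes\id),\qquad\mu_{i,j}^*\mu_{i,j}=(\id\boxtimes\mu_j)\big((\mu_i\beta_{i,a})^*\boxtimes\id\big).
\end{align}
One such product is chosen for each pair. The product of morphisms, the braiding, and the (suppressed) unitors and associators are then characterized, in this order, by
\begin{gather}
\mu_{i',j'}(F\boxtimes G)=(F\boxtimes_QG)\mu_{i,j},\qquad\mu_{j,i}\beta_{i,j}=\beta^Q_{i,j}\mu_{i,j},\label{Q1}\\
\mu_{a,i}=\mu_i,\qquad\mu_{i,a}=\mu_i\beta_{i,a},\label{Q2}\\
\mu_{i\boxtimes_Qj,k}(\mu_{i,j}\boxtimes\id)=\mu_{i,j\boxtimes_Qk}(\id\boxtimes\mu_{j,k}).\label{Q3}
\end{gather}

\begin{Mthm}\label{main3}
Let $\B=\B_Q$ be an irreducible local M\"obius extension of $\A$. For all $\B$-modules $\Hi_i,\Hi_j$ there is a unitary morphism of $\B$-modules
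\begin{align*}
\Phi_{i,j}:\Hi_i\boxtimes_\B\Hi_j\to\Hi_i\boxtimes_Q\Hi_j
\end{align*}
such that, for all $\It\in\Jtd$ and $\xi\in\Hi_i(I)$, we have on $\Hi_j$
\begin{align}\label{PhiLR}
\Phi_{i,j}L^\B(\xi,\It)=\mu_{i,j}L(\xi,\It),\qquad\Phi_{j,i}R^\B(\xi,\It)=\mu_{j,i}R(\xi,\It).
\end{align}
The family $\Phi$ is natural and matches the braidings, unitors and associators:
\begin{gather}
\Phi_{i',j'}(F\boxtimes_\B G)=(F\boxtimes_QG)\Phi_{i,j},\qquad\Phi_{j,i}\beta^\B_{i,j}=\beta^Q_{i,j}\Phi_{i,j},\label{P1}\\
\Phi_{a,i}=\id=\Phi_{i,a},\label{P2}\\
\Phi_{i\boxtimes_Qj,k}(\Phi_{i,j}\boxtimes_\B\id)=\Phi_{i,j\boxtimes_Qk}(\id\boxtimes_\B\Phi_{j,k}).\label{P3}
\end{gather}
Thus $(\fk F,\Phi):\Rep^0(Q)\to\Rep(\B)$ is an isomorphism of braided $C^*$-tensor categories.
\end{Mthm}

\begin{proof}
We specialize \eqref{nusq} twice, using Prop. \ref{nuprop}-(c). For the triple $(\Hi_a,\Hi_i,\Hi_j)$, commutativity of the square says that $\nu_{i,j}$ is a morphism of left $Q$-modules. For the triple $(\Hi_i,\Hi_a,\Hi_j)$, the two equations \eqref{adj} are \eqref{tensorQ} with $\nu_{i,j}$ in place of $\mu_{i,j}$. So $(\Hi_i\boxtimes_\B\Hi_j,\nu_{i,j})$ is itself a tensor product over $Q$.

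In particular, $\nu_{i,j}^*\nu_{i,j}=\mu_{i,j}^*\mu_{i,j}$. Both maps are surjective, so there is a unique unitary $\Phi_{i,j}$ with
\begin{align*}
\Phi_{i,j}\nu_{i,j}=\mu_{i,j}.
\end{align*}
By Main Thm. \ref{main1}, $\nu_{i,j}$ and $\mu_{i,j}$ intertwine every $\B(\It)$, and hence so does $\Phi_{i,j}$. The equations \eqref{PhiLR} follow from \eqref{nu} and Prop. \ref{nuprop}-(b).

Compose \eqref{P1} and \eqref{P2} on the right with the appropriate surjection $\nu$. By Prop. \ref{nuprop}-(a,b,c) they turn into \eqref{Q1} and \eqref{Q2}, so they hold. Finally, compose \eqref{P3} on the right with the diagonal of \eqref{nusq},
\begin{align*}
\nu_{i\boxtimes_\B j,k}(\nu_{i,j}\boxtimes\id)=\nu_{i,j\boxtimes_\B k}(\id\boxtimes\nu_{j,k}).
\end{align*}
This map has dense range, since it sends $L(\xi)L(\eta)\chi$ to $L^\B(\xi)L^\B(\eta)\chi$. By Prop. \ref{nuprop}-(a), the left side of \eqref{P3} turns into
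\begin{align*}
\Phi_{i\boxtimes_Qj,k}\,\nu_{i\boxtimes_Qj,k}(\Phi_{i,j}\nu_{i,j}\boxtimes\id)=\mu_{i\boxtimes_Qj,k}(\mu_{i,j}\boxtimes\id),
\end{align*}
and in the same way the right side turns into $\mu_{i,j\boxtimes_Qk}(\id\boxtimes\mu_{j,k})$. These agree by \eqref{Q3}.
\end{proof}

\begin{rem}
The existence of the braided $C^*$-tensor structure on $\Rep^0(Q)$ need not be known in advance. The first paragraph of the proof constructs tensor products over $Q$, and Prop. \ref{nuprop} shows that the structure maps of $\Rep(\B)$ satisfy \eqref{Q1}--\eqref{Q3} for that choice. For any other choice, they are transported by the unitaries $\Phi_{i,j}$.
\end{rem}

\end{document}
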